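\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\setlist[enumerate]{leftmargin=*,topsep=4pt,itemsep=3pt}

\begin{document}
\begin{center}
{\LARGE Fuglede's conjecture holds on $\Q_p\times\Q_q$\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}

\begin{abstract}
For distinct primes $p$ and $q$, we show that a Borel subset of
$\Q_p\times\Q_q$ of finite positive measure is spectral if and only if
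it tiles by translations. Every such set has a spectrum and a tiling
set given by explicit digit conditions, and the spectra in this group
are exactly the tiling sets. In contrast with $\Q_p$, the sets need
not be bounded or agree almost everywhere with an open set. We sample
the set on a random grid and move a weight on the characters through
the lattice of divisors. A ratio of path costs is then forced to be a
power of both primes, which determines the digits. A second comparison
of denominators controls the unbounded sets.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification.}
Primary 43A46. Secondary 05B45, 43A70.\par
\textit{Key words and phrases.} Fuglede's conjecture, spectral sets,
$p$-adic fields, weighted character rows, weak tiling.}
\endgroup

\tableofcontents
\clearpage

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

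Let $\Omega$ be a Borel subset of a locally compact abelian group, with
Haar measure $0<|\Omega|<\infty$. A \emph{spectrum} of $\Omega$ is a set
of characters whose restrictions form an orthogonal basis of
$L^2(\Omega)$. A \emph{tiling set} of $\Omega$ is a countable set $T$ for
which the translates $\Omega+t$, $t\in T$, partition the group up to a
null set. The set $\Omega$ is \emph{spectral} if it has a spectrum, and
it is a \emph{tile} if it has a tiling set. Fuglede~\cite{Fuglede}
conjectured that the two classes coincide in $\mathbb R^d$.

Both implications are false for $d\ge3$~\cite{FMM,KM,Tao}, and the
preprint~\cite{Zhang} gives counterexamples for $d=2$. The conjecture is
true for convex bodies~\cite{LM}. Fan, Fan, Liao, and Shi~\cite{FFLS}
proved it for all Borel sets of finite positive measure in the field
$\Q_p$ of $p$-adic numbers.

We consider the ring $G=\Q_p\times\Q_q$ of $pq$-adic numbers, where $p$
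and $q$ are distinct primes. For $\ell\in\{p,q\}$, let $\OO_\ell$ be the
ring of $\ell$-adic integers, and give $\OO=\OO_p\times\OO_q$ measure
one. The symbol $\Z_N$ always means $\Z/N\Z$. The characters of $G$ are
the maps $x\mapsto\chi(xy)$ with $y\in G$, where
\[
\chi(x)=\exp\bigl(2\pi i(\{x_p\}+\{x_q\})\bigr)
\]
and $\{x_\ell\}$ is the $\ell$-adic fractional part. We therefore regard
spectra as subsets of $G$.

Since $\OO/N\OO=\Z_N$ for $N=p^aq^b$, the conjecture for compact open
subsets of $G$ is the conjecture for the groups $\Z_{p^aq^b}$. With one
prime this case is decisive, because every tile and every spectral set
in $\Q_p$ is compact open up to a null set~\cite{FFLS,FFS}. With two
primes that statement is false. For any Borel map
$\phi:\OO_q\to\Q_p$, the set
\[
\Omega_\phi=\{x\in G:x_q\in\OO_q,\ x_p\in\phi(x_q)+\OO_p\}
\]
is both a tile and a spectral set. It can be unbounded, it need not
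agree almost everywhere with an open set, and its proportion in a
residue class can be any number in $[0,1]$. Moreover, $G$ has no nonzero
discrete subgroup, so there is no period lattice by which to pass to a
finite quotient.

\subsection*{Tiles in two-prime groups}

Coven and Meyerowitz~\cite{CM} described the tiles of $\Z_{p^aq^b}$ by
two cyclotomic conditions, using Tijdeman's dilation
theorem~\cite{Tijdeman}. {\L}aba~\cite{Laba} constructed a spectrum from
these conditions. Thus compact open tiles of $G$ are spectral.

\subsection*{Spectral sets in two-prime groups}

After partial results in~\cite{KMSV,Malikiosis,MK}, Song and
Wang~\cite{SW} proved that all spectral subsets of $\Z_{p^aq^b}$ are
tiles. Independently, Fan and Kiss~\cite{FK} proved the stronger result
that a subset of $\Z_{p^aq^b}$ is a tile whenever it admits a
positive-definite weak tiling. Thus compact open spectral subsets of
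$G$ are tiles. To our knowledge, neither implication was known for
general Borel subsets of $G$.

\begin{theorem}\label{thm:main}
Let $p\ne q$ be primes. A Borel set $\Omega\subseteq\Q_p\times\Q_q$ of
finite positive measure is spectral if and only if it is a tile.
\end{theorem}

The proof also identifies the spectra and the tiling sets. Call
$I\subseteq\Z$ a \emph{level set} if it differs from $\Z_{\ge0}$ in
finitely many elements. Then $I^*=\{e:-1-e\notin I\}$ is also a level
set. Expand the coordinates of $x\in G$ as
$x_\ell=\sum_e x_{\ell,e}\ell^e$ with digits $0\le x_{\ell,e}<\ell$. For
level sets $I,J$, put
\[
\begin{aligned}
Q_{I,J}&=\{x:x_{p,e}=0\text{ for }e\notin I,\quad
              x_{q,f}=0\text{ for }f\notin J\},\\
T_{I,J}&=\{x:x_{p,e}=0\text{ for }e\in I,\quad
              x_{q,f}=0\text{ for }f\in J\}.
\end{aligned}
\]
The first set is compact open and the second is discrete.

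\begin{theorem}\label{thm:structure}
Let $\Omega\subseteq G$ be a spectral set or a tile. Then $\Omega$ is
essentially bounded in at least one coordinate, and there are level sets
$I,J$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_{I,J}$ is a tiling set of $\Omega$, and $T_{I^*,J^*}$ is a
spectrum of $\Omega$.
\item Every tiling set of $\Omega$ is a tiling set of $Q_{I,J}$ and a
spectrum of $Q_{I^*,J^*}$.
\item Every spectrum of $\Omega$ is a spectrum of $Q_{I,J}$ and a tiling
set of $Q_{I^*,J^*}$.
\end{enumerate}
\end{theorem}

In particular, a subset of $G$ is a spectrum of some set if and only if
it is a tiling set of some set. This is the analogue for $G$ of the dual
spectral set conjecture of Jorgensen and Pedersen~\cite{JP}.

\subsection*{The method of Song and Wang and our argument}

Song and Wang express orthogonality through weighted sums of character
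rows. They separate $p$-cycles from $q$-cycles and follow the weights as
residue classes are refined. Their key step is to compute one quantity
in two ways, with restrictions on its denominator that involve
different primes. Only a trivial value satisfies both restrictions.
Their quantity is a difference of residue proportions, which can be
irrational for the sets $\Omega_\phi$. We apply the same principle to two
other quantities.

Section~\ref{sec:measure} attaches to a spectrum or a tiling set a
positive-definite measure that vanishes on the nonzero differences of
$\Omega$. This is an autocorrelation measure as in Lev and
Matolcsi~\cite{LM}, averaged over units as in~\cite{KLMS,KMMS}. From
then on the two directions of Theorem~\ref{thm:main} have one proof.

On a finite subquotient of $G$, the measure gives a weight on the
characters. In Section~\ref{sec:rows} we split the weight into
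$p$-cycles and $q$-cycles and send the two parts to the two refinements
of a residue class. This defines a random path through the divisors,
whose cost is the product of the primes at which the class splits. All
paths have the same cost. When two paths part and meet again, one can
only have extra $p$-splittings and the other only extra
$q$-splittings. A power of $p$ then equals a power of $q$, so there are
no extra splittings. The resulting finite statement,
Theorem~\ref{thm:finite}, is in substance that of Fan and
Kiss~\cite[Theorem~1.2 and Lemma~3.1]{FK}. We claim novelty only for its
proof, the last step of which follows their Lemma~3.1.

Section~\ref{sec:sampling} passes from $\Omega$ to finite sets by
sampling on a random product grid. This requires the differences of
$\Omega$ along the coordinate axes to be bounded, which is the subject
of Section~\ref{sec:strips}. If they were unbounded, $\Omega$ would
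break into infinitely many bounded strips. A count of the strips fixes
their proportions, and the finite theorem restricts the denominators of
their measures. The two conclusions are incompatible.
Section~\ref{sec:types} completes the proofs.

The method is specific to two primes, since positive-definite weak
tiling does not imply tiling in cyclic groups with three prime
factors~\cite[Theorem~1.3]{FK}. We do not assume the results
of~\cite{FK} or~\cite{SW}.

\section{Fourier notation and the separating measure}\label{sec:measure}

\subsection{Boxes and types}

Let $U$ be the unit group of $\OO$. Write $v_\ell(x)$ for the valuation
of $x_\ell$, which is $\infty$ if $x_\ell=0$. Thus $v_\ell(x-x')$ is the
first position at which the digits of $x_\ell$ and $x'_\ell$ differ. Two
points lie in the same $U$-orbit exactly when they have the same two
valuations. Every orbit is compact. It is open unless it lies on one of
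the \emph{axes} $\Q_p\times\{0\}$ and $\{0\}\times\Q_q$.

A \emph{box} is a subgroup
\[
B_{e,f}=p^eq^f\OO=p^e\OO_p\times q^f\OO_q\qquad(e,f\in\Z).
\]
It has measure $p^{-e}q^{-f}$ and annihilator
$B_{e,f}^\perp=B_{-e,-f}$. A statement holds for \emph{large} boxes if
it holds for all boxes containing a fixed one, and similarly for
\emph{small} boxes. We write
\[
\widehat F(y)=\int_GF(x)\chi(-xy)\,dx,\qquad
(F*\delta_S)(x)=\sum_{s\in S}F(x-s).
\]
For a box $K$ we have $\widehat{\one_K}=|K|\one_{K^\perp}$. For a finite
set, $|\cdot|$ denotes cardinality. A set $S$ has \emph{exact density}
$\theta$ if every coset of every large box $K$ contains exactly
$\theta|K|$ points of $S$.

For a Borel set with $0<|\Omega|<\infty$, put
\[
\rho_\Omega(z)=|\Omega\cap(\Omega+z)|,\qquad
\Delta(\Omega)=\{uz:u\in U,\ \rho_\Omega(z)>0\},\qquad
F_\Omega=|\Omega|^{-2}|\widehat{\one_\Omega}|^2.
\]
The function $\rho_\Omega$ is continuous, so $\Delta(\Omega)$ is an open
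neighbourhood of $0$. Also
$\widehat{F_\Omega}=|\Omega|^{-2}\rho_\Omega$.

If $T$ is a tiling set of $\Omega$, then $\one_\Omega*\delta_T=1$ almost
everywhere, and $\rho_\Omega$ vanishes on the nonzero differences of
$T$. If $\Lambda$ is a spectrum, then $F_\Omega*\delta_\Lambda=1$ by
Parseval's identity, and $\widehat{\one_\Omega}$ vanishes on the nonzero
differences of $\Lambda$. Both $T$ and $\Lambda$ are therefore
\emph{uniformly discrete}, meaning that some box contains none of their
nonzero differences. The following converse is a form of the standard
density argument; compare~\cite{Kolountzakis}.

\begin{lemma}\label{lem:complete}
If $S$ has exact density $1/|\Omega|$ and $\rho_\Omega$ vanishes on its
nonzero differences, then $S$ is a tiling set of $\Omega$. If $S$ has
exact density $|\Omega|$ and $\widehat{\one_\Omega}$ vanishes on its
nonzero differences, then $S$ is a spectrum of $\Omega$.
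\end{lemma}

\begin{proof}
Take $F=\one_\Omega$ in the first case and $F=F_\Omega$ in the second.
Then $F*\delta_S\le1$ almost everywhere, by disjointness or by Bessel's
inequality. For every large box $K$,
\[
\int_KF*\delta_S=\int_GF(x)\,|S\cap(K-x)|\,dx=|K|.
\]
Hence $F*\delta_S=1$ almost everywhere. In the second case, almost every
character lies in the closed span in $L^2(\Omega)$ of the characters
from $S$. A function orthogonal to that span has zero Fourier transform,
so the span is $L^2(\Omega)$.
\end{proof}

For level sets $I,J$ and all large $a,b$,
\begin{equation}\label{eq:volume}
|Q_{I,J}|=p^{|I\cap(-\infty,a)|-a}\,q^{|J\cap(-\infty,b)|-b},
\qquad |Q_{I^*,J^*}|=|Q_{I,J}|^{-1}.
\end{equation}
Say that $\Omega$ has \emph{type} $(I,J)$ if $|\Omega|=|Q_{I,J}|$ and
every $z\ne0$ with $\rho_\Omega(z)>0$ satisfies $v_p(z)\in I$ or
$v_q(z)\in J$. For example, $Q_{I,J}$ has type $(I,J)$, and
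$\Omega_\phi$ has type $(\Z_{\ge0},\Z_{\ge0})$.

\begin{lemma}\label{lem:type}
If $\Omega$ has type $(I,J)$, then $T_{I,J}$ is a tiling set of $\Omega$
and $T_{I^*,J^*}$ is a spectrum of $\Omega$.
\end{lemma}

\begin{proof}
Put $T=T_{I,J}$ and let $K=B_{e,f}$ with $e\le\min I$ and $f\le\min J$.
Let $t(x)$ be obtained from $x$ by keeping only the $p$-adic digits below
$e$ and the $q$-adic digits below $f$. Then
\[
T\cap(x+K)=t(x)+(T\cap K),\qquad |T\cap K|=|K|/|Q_{I,J}|.
\]
Thus $T$ has exact density $1/|\Omega|$. A nonzero difference $z$ of $T$
has $v_p(z)\notin I$ and $v_q(z)\notin J$, so $\rho_\Omega(z)=0$. By
Lemma~\ref{lem:complete}, $T$ is a tiling set.

Let $y$ be a nonzero difference of $T_{I^*,J^*}$. Then $y_p=0$ or
$-1-v_p(y)\in I$, and similarly for $q$. The sum
$\sum_{t\in T\cap K}\chi(yt)$ is a product of geometric sums, one for each
free digit. The factor for the $\ell$-adic digit in position $i$
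vanishes only if $v_\ell(y)=-1-i$. The free positions lie outside $I$
and $J$, so the sum is nonzero. Integrate the tiling identity against
$\chi(y\,\cdot)\one_K$. For large $K$ this gives
\[
0=\int_K\chi(yx)\,dx
 =\Bigl(\sum_{t\in T\cap K}\chi(yt)\Bigr)
  \int_\Omega\chi\bigl(y(x+t(-x))\bigr)\,dx.
\]
Hence the last integral is zero. Since $t(-x)=0$ on $K$, letting $K$
increase to $G$ gives $\int_\Omega\chi(yx)\,dx=0$. The set $T_{I^*,J^*}$
has exact density $|\Omega|$ by \eqref{eq:volume}, so it is a spectrum
by Lemma~\ref{lem:complete}.
\end{proof}

\subsection{Conjugating a tiling equation}

We use Wiener's local inversion lemma~\cite[Section~7.2]{Rudin}. It says
that if $F\in L^1(G)$ and $\widehat F(y)\ne0$, then some $g\in L^1(G)$
satisfies $\widehat g\widehat F=1$ near $y$. The passage to finite
vanishing sums below has a counterpart for $\Q_p$ in~\cite{FFLS}, and
part~(c) is an analogue of Tijdeman's theorem.

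\begin{lemma}\label{lem:zeros}
Let $0\le F\in L^1(G)$, let $S$ be uniformly discrete, and suppose
$F*\delta_S=1$ almost everywhere.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ has exact density $1/\widehat F(0)$.
\item If $y\ne0$ and $\widehat F(y)\ne0$, then every large box $K$
satisfies
\[
\sum_{s\in S\cap(x+K)}\chi(uys)=0\qquad(x\in G,\ u\in U).
\]
\item $F*\delta_{uS}=1$ almost everywhere for every $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Parts (a) and (b).}
Suppose $\widehat F(y)\ne0$, allowing $y=0$, and take $g$ from Wiener's
lemma. The function $\psi=\chi(y\,\cdot)\one_K$ has Fourier transform
$|K|\one_{y+K^\perp}$. For large $K$ we thus have $g_1*F=\psi$, where
$g_1=g*\psi$ is bounded and integrable. By Fubini's theorem,
\[
\psi*\delta_S=g_1*(F*\delta_S)=\widehat{g_1}(0)
=\widehat\psi(0)/\widehat F(0).
\]
For $y=0$ this is~(a). For $y\ne0$ the right side is zero when $K$ is
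large, which is~(b) with $u=-1$. Given $x$ and $u$, choose a positive
power $M$ of $pq$ with $Mys\in\OO$ for the finitely many $s$ in the sum.
Choose an integer $k\equiv-u\pmod{M\OO}$. The numbers $\chi(-ys)$ are
$M$th roots of unity, $k$ is prime to $M$, and
$\chi(uys)=\chi(-ys)^k$. Galois conjugation gives~(b) for $u$.

\smallskip
\noindent\textit{Part (c).}
Put $\Phi=F*\delta_{uS}-1$. For a compact open $U$-invariant set $Y$,
define $\psi_Y$ by $\widehat{\psi_Y}=\one_Y$. This function is locally
constant, compactly supported, and $U$-invariant. Hence
$\psi_Y*\delta_{uS}$ is bounded and is a dilate of $\psi_Y*\delta_S$. It
suffices to prove $\psi_L*\Phi=0$ for large boxes $L$, since
$\psi_L*\Phi$ is the average of $\Phi$ over cosets of $L^\perp$. By~(a),
$\psi_{L_0}*\Phi=0$ for some box $L_0$. Fix $L\supseteq L_0$.

Take $y\in L\setminus L_0$ and put $Y=Uy+K^\perp$, with $K$ large. Since
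$0\notin Y\subseteq L$,
\begin{equation}\label{eq:band}
\psi_Y*\Phi=F*(\psi_Y*\delta_{uS})=(\psi_Y*F)*(\psi_L*\delta_{uS}).
\end{equation}
The function $\psi_Y$ is a finite sum of functions
$|K|^{-1}\chi(u'y\,\cdot)\one_K$ with $u'\in U$. If $\widehat F$ is
nonzero somewhere on $Uy$, then \eqref{eq:band} vanishes by~(b). Suppose
$\widehat F=0$ on $Uy$. If $y$ is not on an axis, then $Y=Uy$ and
$\psi_Y*F=0$, so \eqref{eq:band} again vanishes.

If $y=(0,y_q)$, write $K=K_p\times K_q$. Then
$\psi_Y=|K_p|^{-1}\one_{K_p}\otimes\psi'$, with $\psi'$ independent of
$K$. Let $F'$ be the convolution of $F$ with $\psi'$ in the second
variable. Its Fourier transform vanishes on $\{0\}\times\Q_q$, so
$\int F'(x_p,x_q)\,dx_p=0$ for almost every $x_q$. Averaging $F'$ over
the cosets of $K_p$ gives
\[
\|\psi_Y*F\|_1\le2\int_{x_p\notin K_p}|F'|.
\]
Thus \eqref{eq:band} tends uniformly to zero as $K$ increases to $G$.
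The other axis is treated in the same way.

The set $L\setminus L_0$ meets the axes in finitely many orbits. For
large $K$, it is the disjoint union of the sets $Y$ belonging to these
orbits and finitely many open orbits. The open orbits contribute zero to
$\psi_L*\Phi$, and the other contributions tend to zero. Hence
$\psi_L*\Phi=0$.
\end{proof}

\subsection{The measure attached to a spectrum or a tiling set}

A \emph{separating measure} for $\Omega$ is a $U$-invariant positive
Radon measure $\nu$ on $G$ such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\nu(\{0\})=1$ and $\nu(\Delta(\Omega)\setminus\{0\})=0$;
\item for boxes $L\subseteq K$, the function $g\mapsto\nu(g)$ on the
cosets $g\in K/L$ is positive definite;
\item $|\Omega|\,\nu(K)\ge|K|$ for every box $K$.
\end{enumerate}

Put $K_j=B_{-j,-j}$. Given a tiling set $T$ or a spectrum $\Lambda$ of
$\Omega$, write $T_j=T\cap K_j$ or $\Lambda_j=\Lambda\cap K_j$. For
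large $j$, let $\nu_j$ be the average over $U$ of the corresponding
measure
\begin{equation}\label{eq:nuj}
\frac1{|T_j|}\sum_{t,t'\in T_j}\delta_{t-t'}
\qquad\text{or}\qquad
\frac1{|\Omega||\Lambda_j|}
\Bigl|\sum_{\lambda\in\Lambda_j}\chi(\lambda z)\Bigr|^2dz.
\end{equation}

\begin{lemma}\label{lem:measure}
Each $\nu_j$ satisfies \textup{(S2)}. If $K$ is a box, $L$ is a small
box, and $Y\subseteq\Delta(\Omega)\setminus\{0\}$ is compact, then for
all sufficiently large $j$,
\begin{equation}\label{eq:approx}
|\Omega|\,\nu_j(K)\ge|K|,\qquad\nu_j(L)=1,\qquad\nu_j(Y)=0.
\end{equation}
Every tile and every spectral set has a separating measure.
\end{lemma}

\begin{proof}
\textit{A tiling set.}
Modulo a box, the first measure in \eqref{eq:nuj} is an autocorrelation,
so it is positive definite. Restriction to a subgroup and averaging over
$U$ preserve this property. By Lemma~\ref{lem:zeros}(c), every $uT$ is a
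tiling set. Hence no nonzero difference of $T$ lies in $\Delta(\Omega)$,
which gives the last two assertions in \eqref{eq:approx}.
Lemma~\ref{lem:zeros}(a) and the Cauchy--Schwarz inequality give
\[
\nu_j(K)=\frac1{|T_j|}\sum_{g\in K_j/K}|T\cap g|^2
\ge\frac{|T_j||K|}{|K_j|}=\frac{|K|}{|\Omega|}.
\]

\smallskip
\noindent\textit{A spectrum.}
The density of the second measure in \eqref{eq:nuj} is a nonnegative
combination of characters, which gives (S2). Integration over a box
gives
\[
\nu_j(K)=\frac{|K|}{|\Omega||\Lambda_j|}
\bigl|\{(\lambda,\lambda')\in\Lambda_j^2:\lambda-\lambda'\in K^\perp\}\bigr|.
\]
The diagonal pairs give the first assertion in \eqref{eq:approx}. By
Lemma~\ref{lem:zeros}(a) for $F_\Omega$, every coset of $L^\perp$
contains $|\Omega|/|L|$ points of $\Lambda$. This gives the second.
For $z\in Y$, Lemma~\ref{lem:zeros}(b) gives a box $K'$ such that
$\sum_{\lambda\in\Lambda_j}\chi(\lambda\,\cdot)$ vanishes on
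$Uz+K'^\perp$ whenever $K_j\supseteq K'$. Finitely many such open sets
cover $Y$, which gives the third.

\smallskip
In both cases, uniform discreteness and the formula for $\nu_j(K)$ show
that $\sup_j\nu_j(K)<\infty$. A subsequence therefore converges vaguely
to a measure $\nu$, and the convergence holds on every compact open set.
Properties (S1)--(S3) follow.
\end{proof}

\section{Weighted character rows on a finite quotient}\label{sec:rows}

\subsection{Digit sets}

In this section $N=p^aq^b$ and $\zeta_N=e^{2\pi i/N}$. For
$z\in\Z_N$, let $v_p(z)$ be the exponent of $p$ in $z$, with
$v_p(z)=\infty$ if $p^a\mid z$. Define $v_q(z)$ in the same way. Take
$I\subseteq\{0,\ldots,a-1\}$ and $J\subseteq\{0,\ldots,b-1\}$. Call
$A\subseteq\Z_N$ \emph{$(I,J)$-separated} if every nonzero difference $z$
of $A$ has $v_p(z)\in I$ or $v_q(z)\in J$.

Let $D(I,J)$ consist of the elements whose residues modulo $p^a$ and
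$q^b$ have digits supported in $I$ and $J$, respectively. A character sum
over this set is a product of geometric sums. For $y$ of additive order
$p^iq^j$, it follows that
\begin{equation}\label{eq:digitzero}
\sum_{z\in D(I,J)}\zeta_N^{yz}=0
\quad\Longleftrightarrow\quad i-1\in I\ \text{ or }\ j-1\in J.
\end{equation}

\begin{lemma}\label{lem:unique}
An $(I,J)$-separated set $A$ satisfies $|A|\le p^{|I|}q^{|J|}$. For a
given $A$, equality holds for at most one such pair $(I,J)$.
\end{lemma}

\begin{proof}
Let $I^c,J^c$ be the complementary positions. The sums $x+z$ with
$x\in A$ and $z\in D(I^c,J^c)$ are distinct, which proves the bound. If
equality holds, they cover $\Z_N$. Then \eqref{eq:digitzero} shows that
the cyclotomic polynomial $\Phi_{p^{e+1}}$ divides $\sum_{x\in A}X^x$ for
every $e\in I$. If $(I',J')$ also gives equality, evaluation at $X=1$
shows that $p^{|I\cup I'|}$ divides $|A|$. Hence $I=I'$, and likewise
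$J=J'$.
\end{proof}

\subsection{Moving the weight through the divisors}

Let $h:\Z_N\to[0,\infty)$ be positive definite and invariant under
multiplication by units, with $h(0)=1$. Put $n=N/\sum_zh(z)$. There is a
weight $w\ge0$ with
\begin{equation}\label{eq:weight}
nh(z)=\sum_{y\in\Z_N}w(y)\zeta_N^{yz},\qquad
w(0)=1,\qquad\sum_yw(y)=n.
\end{equation}
Call $A\subseteq\Z_N$ \emph{$h$-orthogonal} if $h$ vanishes on its
nonzero differences. In terms of the character rows
$u_y=(\zeta_N^{xy})_{x\in A}$, this says that
$n^{-1}\sum_yw(y)u_y^*u_y$ is the identity. It is thus a weighted
character projection of the kind used in~\cite{SW}.

Fix an $h$-orthogonal set $A$ and a point $x\in A$. For $d\mid N$, put
\[
C_d=\{x'\in A:x'\equiv x\pmod d\}.
\]
An \emph{edge} is a pair $d\to\ell d$ with $\ell\in\{p,q\}$ and
$\ell d\mid N$. Its \emph{level} is the exponent of $\ell$ in $d$. The
edge \emph{splits} if $C_d$ meets at least two classes modulo $\ell d$.
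Since $C_d\subseteq C_{d'}$ for $d'\mid d$, we have
\begin{equation}\label{eq:inherit}
d\to\ell d\text{ splits},\quad d'\mid d,\quad\ell\nmid d/d'
\quad\Longrightarrow\quad d'\to\ell d'\text{ splits}.
\end{equation}
The cosets of the subgroup of order $\ell$ in a cyclic group are called
\emph{$\ell$-cycles}. The decomposition into cycles used below goes back
to de Bruijn~\cite{deBruijn}; see also~\cite{LL}.

\begin{lemma}\label{lem:flow}
There are nonnegative functions $w_d$ and $w_d^\ell$ on $\Z_{N/d}$,
indexed by the divisors $d$ and the edges $d\to\ell d$, with the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w_1=w$, and
\[
w_d=\sum_{\ell\mid N/d}w_d^\ell\quad(d\ne N),\qquad
w_d=\sum_{\ell\mid d}R\,w_{d/\ell}^\ell\quad(d\ne1),
\]
where $R$ sums a function over the fibres of reduction modulo $N/d$.
\item If $d\to\ell d$ splits, then $w_d^\ell$ is constant on
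$\ell$-cycles.
\item $w_d$ and $w_d^\ell$ depend on $x$ only through $C_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $d$ under divisibility. The functions at the
proper divisors of $d$ determine $w_d$ through~(a). Let $d\ne N$. If some
edge from $d$ does not split, assign all of $w_d$ to that edge, choosing
the $p$-edge if there are two such edges. Any other edge receives zero.

Suppose every edge from $d$ splits. Then two points of $C_d$ are
incongruent modulo $\ell d$ for every prime $\ell\mid N/d$. This is clear
if there is one such prime. Otherwise, take two points that differ
modulo $pd$. If they agree modulo $qd$, take a third point that differs
from them modulo $qd$. It differs from one of them modulo $pd$ as well.
By invariance under units, $h(dz)=0$ for every $z$ prime to $N/d$.

Fix such a $z$. For $d'\mid d$ and a function $\alpha$ on $\Z_{N/d'}$,
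put
\[
\sigma(\alpha)=\sum_y\alpha(y)\zeta_{N/d}^{yz}.
\]
This sum is unchanged by $R$ along edges between divisors of $d$. Summing
the two identities in~(a) over the divisors of $d$ gives
\[
0=nh(dz)=\sigma(w_1)=\sigma(w_d)+\sum\sigma(w_{d'}^\ell).
\]
The last sum is over the edges $d'\to\ell d'$ for which $d'$ is a proper
divisor of $d$ and $\ell d'\nmid d$. For such an edge,
$\ell\nmid d/d'$ and $\ell\mid N/d$, so the edge splits by
\eqref{eq:inherit}. Thus $w_{d'}^\ell$ is invariant under the shift
$N/(\ell d')$. This shift multiplies $\zeta_{N/d}^{yz}$ by
$\zeta_\ell^{zd/d'}\ne1$, so $\sigma(w_{d'}^\ell)=0$. Consequently
$\sigma(w_d)=0$.

Every frequency of $w_d$ is therefore divisible by a prime factor of
$N/d$. If $N/d$ is a power of $\ell$, then $w_d$ is constant on
$\ell$-cycles, and we take $w_d^\ell=w_d$. Otherwise $w_d=w_d^p+w_d^q$,
where $w_d^\ell$ is real and constant on $\ell$-cycles. On each coset of
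the subgroup of order $pq$, transfer a constant between the summands so
that $\min w_d^q=0$. Within that coset, every $p$-cycle meets every
$q$-cycle. Hence the value of $w_d^p$ on a $p$-cycle is the minimum of
$w_d$ there. Both summands are nonnegative and are determined by $w_d$.

The construction at $d$ uses only the classes $C_{d'}$ with $d'\mid d$.
These are determined by $C_d$, which proves~(c).
\end{proof}

\subsection{Paths and their costs}

Put $\mu_d=w_d(0)$. Total mass is conserved, so $\mu_1=1$ and $\mu_N=n$.
Give the edge $d\to\ell d$ the \emph{probability}
$\pi_d^\ell=w_d^\ell(0)/\mu_d$, with $\pi_d^\ell=0$ if $\mu_d=0$. Give it
the \emph{cost} $c_d^\ell=\ell$ if it splits and $c_d^\ell=1$ otherwise.
By Lemma~\ref{lem:flow},
\begin{equation}\label{eq:central}
\mu_d=\sum_{\ell\mid d}(Rw_{d/\ell}^\ell)(0)
\ge\sum_{\ell\mid d}c_{d/\ell}^\ell\,\pi_{d/\ell}^\ell\,\mu_{d/\ell}
\qquad(d\ne1).
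\end{equation}
An edge of positive probability thus ends at a divisor with $\mu_d>0$.
The numbers $\pi_d^\ell$ therefore define a Markov chain that starts at
$1$ and ends at $N$. We write $\E_x$ for its expectation. The
probability $\pi(\gamma)$ and the cost $c(\gamma)$ of a path are the
products over its edges. An \emph{$x$-path} is a path from $1$ to $N$ of
positive probability. Put
\[
\mu_d^*=\sum_{\gamma:1\to d}\pi(\gamma)c(\gamma).
\]
These numbers satisfy the recursion in \eqref{eq:central} with equality,
and $\mu_1^*=1$. Hence $\mu_d^*\le\mu_d$. In particular,
$\E_x[c]\le n$.

\begin{lemma}\label{lem:cost}
We have $|A|\le n$. If $|A|=n$, then for every $x\in A$, all $x$-paths
have cost $n$, and $\mu_d^*=\mu_d$ for all $d\mid N$.
\end{lemma}

\begin{proof}
We first prove a form of Kraft's inequality. For a nonempty class $C$ of
$A$ modulo $d$, put
\[
k(C,d)=\sum_{x\in C}\ \sum_{\gamma:d\to N}\frac{\pi(\gamma)}{c(\gamma)},
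\]
where the inner sum uses the probabilities and costs belonging to $x$.
Then $k(C,N)=1$. For $d\ne N$, Lemma~\ref{lem:flow}(c) gives
\[
k(C,d)=\sum_{\ell\mid N/d}\frac{\pi_d^\ell}{c_d^\ell}
       \sum_{C'}k(C',\ell d),
\]
where $C'$ runs over the nonempty classes of $C$ modulo $\ell d$. There
are at most $c_d^\ell$ of them, so $k(C,d)\le1$ by downward induction.
Jensen's inequality now gives
\[
1\ge k(A,1)=\sum_{x\in A}\E_x[1/c]
\ge\sum_{x\in A}\frac1{\E_x[c]}\ge\frac{|A|}{n}.
\]

If $|A|=n$, equality holds throughout. For each $x$, the cost is then
constant on $x$-paths and $\mu_N^*=\E_x[c]=n=\mu_N$. A strict inequality
$\mu_d^*<\mu_d$ would pass, by \eqref{eq:central}, along edges of
positive probability to $N$. Hence there is none.
\end{proof}

\subsection{A power of both primes}

\begin{lemma}\label{lem:lens}
Suppose $|A|=n$ and $x\in A$. The set $I_x$ of levels of splitting
$p$-edges and the set $J_x$ of levels of splitting $q$-edges are the same
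on all $x$-paths, and $n=p^{|I_x|}q^{|J_x|}$. If $y\ne0$ has order
$p^iq^j$ and $w(y)>0$, then $i-1\in I_x$ or $j-1\in J_x$.
\end{lemma}

\begin{proof}
Suppose two $x$-paths part at some divisor. Let $\gamma,\gamma'$ be their
segments up to the next common divisor on the paths, with $\gamma$
starting along a $p$-edge. Exchanging the segments produces $x$-paths, so
$c(\gamma)=c(\gamma')$ by Lemma~\ref{lem:cost}.

The two segments cross the same levels and do not meet between their
endpoints. Therefore each $p$-edge of $\gamma$ starts at a divisor of the
starting point of the $p$-edge of $\gamma'$ with the same level. For
$q$-edges the roles are reversed. Let $I,J$ and $I',J'$ be the splitting
levels on the two segments. By \eqref{eq:inherit}, $I'\subseteq I$ and
$J\subseteq J'$. Equality of the costs gives
\[
p^{|I\setminus I'|}=q^{|J'\setminus J|}.
\]
Both sides must be $1$. Repeating this at each parting proves the first
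assertion.

Now let $y\ne0$ and $w(y)>0$, and write $y$ also for its reductions. If
$w_d(y)>0$ and $d\ne N$, then some edge has $w_d^\ell(y)>0$, and so
$w_{\ell d}(y)>0$. Following such edges from $1$, we reach an edge
$d\to\ell d$ with
\[
w_d^\ell(y)>0,\qquad y\not\equiv0\pmod{N/d},\qquad
y\equiv0\pmod{N/(\ell d)}.
\]
Thus $\ord(y)$ divides $\ell d$ but not $d$. The level of the edge is
$i-1$ if $\ell=p$ and $j-1$ if $\ell=q$.

We have $(Rw_d^\ell)(0)\ge w_d^\ell(0)+w_d^\ell(y)$. If the edge did not
split, \eqref{eq:central} would be strict at $\ell d$, contrary to
$\mu_{\ell d}^*=\mu_{\ell d}$. Hence it splits, and
$w_d^\ell(0)=w_d^\ell(y)>0$ by Lemma~\ref{lem:flow}(b). It follows that
$\pi_d^\ell>0$ and $\mu_d^*=\mu_d>0$. The edge lies on an $x$-path, which
proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:finite}
Every $h$-orthogonal set has at most $n$ points. If the bound is
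attained, there are $I,J$ with $n=p^{|I|}q^{|J|}$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $h$-orthogonal set with $n$ points is $(I,J)$-separated;
\item $D(I,J)$ is $h$-orthogonal;
\item if $y\ne0$ has order $p^iq^j$ and $w(y)>0$, then $i-1\in I$ or
$j-1\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound is in Lemma~\ref{lem:cost}. Let $(I,J)$ and $(I',J')$ be the
pairs given by Lemma~\ref{lem:lens} at two points, which may belong to
different extremal sets. As in~\cite[Lemma~3.1]{FK}, consider
\[
D_1=D(I\cup I',J\cap J'),\qquad D_2=D(I\cap I',J\cup J').
\]
By Lemma~\ref{lem:lens} and \eqref{eq:digitzero}, the character sums over
both sets vanish at every $y\ne0$ with $w(y)>0$. Since $h\ge0$,
\eqref{eq:weight} gives
\begin{equation}\label{eq:digitbound}
n|D_r|\le\sum_{z,z'\in D_r}nh(z-z')
=\sum_yw(y)\Bigl|\sum_{z\in D_r}\zeta_N^{yz}\Bigr|^2=|D_r|^2
\qquad(r=1,2).
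\end{equation}
Also $|D_1||D_2|=n^2$, so $|D_1|=|D_2|=n$. Comparing the exponents of $p$
and $q$ gives $I=I'$ and $J=J'$. This proves~(iii), and equality in
\eqref{eq:digitbound} proves~(ii).

Let $x\ne x'$ lie in an extremal set. Along an $x$-path there is an edge
$d\to\ell d$ with $x'\in C_d\setminus C_{\ell d}$. This edge splits and
has level $v_\ell(x-x')$, which proves~(i).
\end{proof}

\section{From a Borel set to finite samples}\label{sec:sampling}

From now on, $\Omega$ is a spectral set or a tile, and $\nu$ is a
separating measure for it. Let $L=B_{a,b}$ be a box contained in
$\Delta(\Omega)$, and let $K=B_{e,f}\supseteq L$. Division by $p^eq^f$
identifies $K/L$ with $\Z_N$ for $N=p^{a-e}q^{b-f}$. We keep the
valuations of $G$, so the levels of $K/L$ are numbered by $[e,a)$ and
$[f,b)$. By (S1) and (S2), Theorem~\ref{thm:finite} applies to
\begin{equation}\label{eq:hn}
h(g)=\nu(g)\quad(g\in K/L),\qquad
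n=\frac{|K|}{|L|\,\nu(K)}\le\frac{|\Omega|}{|L|}.
\end{equation}
The inequality is (S3).

\subsection{A random product grid}

Write $L=L_p\times L_q$. In each coset $c_\ell$ of $L_\ell$ in $\Q_\ell$,
choose a point $\omega(c_\ell)$ uniformly, with all choices independent.
For $c=c_p\times c_q\in G/L$, put $\omega(c)=(\omega(c_p),\omega(c_q))$.
The \emph{sample} of a Borel set $C$ is the random set
\[
A=\{c\in G/L:\omega(c)\in C\}.
\]
For a nonzero coset $g=g_p\times g_q\in G/L$, put
\[
Z_g=\{z\in g:z_\ell=0\text{ whenever }g_\ell=L_\ell\}.
\]

\begin{lemma}\label{lem:sample}
Suppose $0<|C|<\infty$ and $\Delta(C)$ meets the axes in a bounded set.
For every small box $L$, the sample has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E|A|=|C|/|L|$.
\item A nonzero coset $g$ lies in $A-A$ with positive probability if and
only if $\rho_C$ is positive somewhere on $Z_g$.
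\item Almost surely, every nonzero $g\in A-A$ is contained in
$\Delta(C)\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\omega(c)$ is uniform on $c$, which gives~(a). The difference
$\omega(c)-\omega(c-g)$ is independent of $\omega(c)$ and is uniform on
$Z_g$. Summing over $c$ gives
\[
\E\bigl|\{c:c\in A,\ c-g\in A\}\bigr|
=\frac1{|L|}\int_{Z_g}\rho_C\,dm_g,
\]
where $m_g$ is the uniform probability measure on $Z_g$. Continuity of
$\rho_C$ gives~(b).

Let $X$ be the intersection of $\Delta(C)$ with the axes. It is bounded
and $U$-invariant, and it contains all points of the axes near $0$.
Outside a small box it consists of finitely many orbits, so it is
compact. Since $\Delta(C)$ is open, $X+L\subseteq\Delta(C)$ for small
$L$. Suppose $Z_g$ meets $\Delta(C)$. If $Z_g=g$, then $g$ lies in a
single orbit. Otherwise $Z_g$ lies on an axis and $g\subseteq X+L$. In
both cases $g\subseteq\Delta(C)$. There are countably many cosets,
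so~(c) follows from~(b).
\end{proof}

\subsection{Bounded parts of the set}

\begin{lemma}\label{lem:bounded}
Let $C\subseteq\Omega$ have positive measure and lie in a coset of a box
$K$. Then $|C|\,\nu(K)\le|K|$. If equality holds, then $|K|/|C|$ is an
integer.
\end{lemma}

\begin{proof}
Translate $C$ into $K$. This leaves $\Delta(C)$ unchanged, and
$\Delta(C)\subseteq K\cap\Delta(\Omega)$. For small $L$, the sample of
$C$ is almost surely $h$-orthogonal, by Lemma~\ref{lem:sample}(c) and
(S1). Hence $|A|\le n$, with $h,n$ as in \eqref{eq:hn}. Taking
expectations gives the inequality. In the case of equality, $|A|=n$
almost surely. Theorem~\ref{thm:finite} then shows that $n=|C|/|L|$ is an
integer dividing $|K|/|L|$.
\end{proof}

\section{Proportions of strips in an unbounded set}\label{sec:strips}

\subsection{One coordinate is bounded}

Put
\[
W(e,f)=|\Omega|\,p^eq^f\,\nu(B_{e,f}).
\]
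By (S3), $W\ge1$. A positive-definite function is largest at the
identity, so (S2) gives $\nu(K)\le\ell\,\nu(\ell K)$ for every box $K$.
Thus $W$ is nondecreasing in each variable.

Suppose two subsets of $\Omega$ of positive measure have all their mutual
differences in the orbit with valuations $(e,f)\in\Z^2$. Then
$\rho_\Omega$ has positive integral over that orbit. The orbit lies in
$\Delta(\Omega)$ and is $\nu$-null. Inclusion and exclusion gives
\begin{equation}\label{eq:corner}
W(e,f)-\frac{W(e+1,f)}p-\frac{W(e,f+1)}q+\frac{W(e+1,f+1)}{pq}=0.
\end{equation}

\begin{lemma}\label{lem:onebounded}
The set $\Omega$ is essentially bounded in at least one coordinate.
\end{lemma}

\begin{proof}
Suppose not, and consider the cosets of $B_{-j,-j}$ that meet $\Omega$ in
positive measure. They do not all have the same first factor, and they
do not all have the same second factor. Hence two of them differ in both
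factors. This gives \eqref{eq:corner} for some $e,f<-j$. As $j\to\infty$,
all four values of $W$ tend to $\inf W$, by monotonicity. We obtain
$(1-1/p)(1-1/q)\inf W=0$, contrary to $W\ge1$.
\end{proof}

\subsection{Two restrictions on the measure of a strip}

\begin{lemma}\label{lem:axes}
The set $\Delta(\Omega)$ meets the axes in a bounded set.
\end{lemma}

\begin{proof}
By symmetry, suppose that $(p^e,0)\in\Delta(\Omega)$ for infinitely many
negative $e$. Then $\Omega$ is not essentially bounded in the first
coordinate. By Lemma~\ref{lem:onebounded}, after removing a null set we
have $\Omega\subseteq\Q_p\times q^{f_0}\OO_q$ for some $f_0$.

\smallskip
\noindent\textit{Full levels.}
Put $W_f=\lim_{e\to-\infty}W(e,f)$, so that $1\le W_f\le W_{f+1}$. Call
$f$ \emph{full} if $W_{f+1}=qW_f$. For $f\ge f_0$, let $k(f)$ be the
number of full integers in $[f_0,f)$. Then
\begin{equation}\label{eq:full}
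q^{k(f)}\le W_f\le W(e,f)\qquad(e\in\Z).
\end{equation}
The function
\[
V(e)=\lim_{f\to\infty}q^{-f}W(e,f)
    =|\Omega|\,p^e\,\nu(p^e\OO_p\times\{0\})
\]
is nondecreasing. Whenever $(p^e,0)\in\Delta(\Omega)$, property (S1)
gives $V(e)=V(e+1)/p$. Thus $\inf V=0$, and \eqref{eq:full} implies
\begin{equation}\label{eq:deficit}
f-k(f)\longrightarrow\infty\qquad(f\to\infty).
\end{equation}

\smallskip
\noindent\textit{The tree of strips.}
A \emph{strip of depth $f$} is a set of positive measure of the form
$\Omega\cap(\Q_p\times(c+q^f\OO_q))$. Its \emph{children} are the strips
of depth $f+1$ that it contains. Call a strip \emph{long} if it is not
essentially bounded.

Suppose a long strip of depth $f$ has at least two children. One child is
long. Choose a bounded subset of positive measure in another child. For
infinitely many negative $e$, the long child meets $\{v_p(x)=e\}$ in
positive measure. When $e$ is sufficiently negative, the differences
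between these two subsets have valuations $(e,f)$. Letting
$e\to-\infty$ in \eqref{eq:corner} gives
$(1-1/p)(W_f-W_{f+1}/q)=0$. Hence $f$ is full.

Start with the long strip $\Omega$ at depth $f_0$. Replace each long strip
by its children, and keep each other strip as a leaf. Give a strip of
depth $f$ the weight $q^{-k(f)}$. A long strip has at most $q$ children if
its depth is full and one child otherwise. Thus the total weight of its
children is at most its own weight. Writing $f_C$ for the depth of a
leaf $C$, we obtain
\begin{equation}\label{eq:kraft}
\sum_Cq^{-k(f_C)}\le1.
\end{equation}

There are at most $q^{k(f)}$ long strips at depth $f$. Their second
coordinates lie in a set of measure at most $q^{k(f)-f}$, which tends to
zero by \eqref{eq:deficit}. The leaves therefore partition $\Omega$ up
to a null set. Each leaf is essentially bounded and $\Omega$ is not, so
there are leaves of arbitrarily large depth.

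\smallskip
\noindent\textit{The denominators.}
Up to a null set, a leaf $C$ of depth $f$ lies in a coset of some box
$B_{e,f}$. By Lemma~\ref{lem:bounded} and \eqref{eq:full},
\[
\frac{|C|}{|\Omega|}\le\frac1{W(e,f)}\le q^{-k(f)}.
\]
The proportions on the left sum to $1$. By \eqref{eq:kraft}, both
inequalities are equalities for every leaf. Thus
$|C|=q^{-k(f)}|\Omega|$, and the equality case of
Lemma~\ref{lem:bounded} shows that $p^{-e}q^{-f}/|C|$ is an integer.
Together these give
\[
\frac1{|\Omega|}\in q^{\,f-k(f)}\,\Z[1/p].
\]
This holds for arbitrarily large $f$. By \eqref{eq:deficit}, the nonzero
rational number $1/|\Omega|$ has arbitrarily large $q$-adic valuation,
which is impossible.
\end{proof}

\section{The type of the set and the main theorems}\label{sec:types}

\subsection{Recovering the type from the samples}

\begin{lemma}\label{lem:recover}
For every small box $L$, the sample of $\Omega$ has exactly
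$|\Omega|/|L|$ points almost surely. The set $\Omega$ has type $(I,J)$
for some level sets $I,J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:axes}, Lemma~\ref{lem:sample} applies to $\Omega$. Fix
a small box $L=B_{a,b}$ and put $m=|\Omega|/|L|$. For every box
$K\supseteq L$, the set $A\cap(K/L)$ is almost surely orthogonal for the
function in \eqref{eq:hn}. It therefore has at most $m$ points. Hence
$|A|\le m$, and $\E|A|=m$ forces $|A|=m$ almost surely.

Fix one sample $A_0$ with these properties, and choose $j_0$ with
$A_0\subseteq K_{j_0}/L$. For $j\ge j_0$, the bound of
Theorem~\ref{thm:finite} on $K_j/L$ equals $m$ and is attained. We obtain
$I_j\subseteq[-j,a)$ and $J_j\subseteq[-j,b)$ with
$m=p^{|I_j|}q^{|J_j|}$. Almost every sample contained in $K_j/L$ is
$(I_j,J_j)$-separated, and so is $A_0$. The set $A_0$ remains separated
when all levels below $-j_0$ are deleted. By the bound in
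Lemma~\ref{lem:unique}, neither $I_j$ nor $J_j$ contains such a level.
Hence one pair $(I_0,J_0)$ occurs for infinitely many $j$. Almost every
sample is finite, so it is $(I_0,J_0)$-separated.

Put $I=I_0\cup[a,\infty)$ and $J=J_0\cup[b,\infty)$. By
\eqref{eq:volume}, $|Q_{I,J}|=m|L|=|\Omega|$. Suppose $z\ne0$ satisfies
$\rho_\Omega(z)>0$, $v_p(z)\notin I$, and $v_q(z)\notin J$. Each
coordinate $z_\ell$ is then zero or outside $L_\ell$. Thus $g=z+L$ is
nonzero and $z\in Z_g$. By Lemma~\ref{lem:sample}(b), $g\in A-A$ with
positive probability. This contradicts separation.
\end{proof}

\subsection{Proofs of Theorems~\texorpdfstring{\ref*{thm:main}}{1}
and~\texorpdfstring{\ref*{thm:structure}}{2}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A spectral set or a tile has a separating measure by
Lemma~\ref{lem:measure}, and hence has a type by Lemma~\ref{lem:recover}.
By Lemma~\ref{lem:type}, it is both spectral and a tile.
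\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Omega$ have type $(I,J)$. Boundedness in one coordinate is
Lemma~\ref{lem:onebounded}, and (i) is Lemma~\ref{lem:type}.

Fix a tiling set $T$ or a spectrum $\Lambda$, and form the measures
$\nu_j$ in \eqref{eq:nuj}. Take a small box $L=B_{a,b}$, a sample $A$ of
$\Omega$ outside the exceptional null events, and a large box
$K=B_{e,f}$ with $A\subseteq K/L$. By Lemma~\ref{lem:sample}(b), $A$ is
separated by the pair
\begin{equation}\label{eq:pair}
\bigl(I\cap[e,a),\ J\cap[f,b)\bigr).
\end{equation}
It has $|\Omega|/|L|$ points, so by \eqref{eq:volume} it gives equality in
Lemma~\ref{lem:unique}. For large $j$, Lemma~\ref{lem:measure} shows that
Theorem~\ref{thm:finite} applies to $h_j(g)=\nu_j(g)$ on $K/L$, with
$n\le|\Omega|/|L|$. By Lemma~\ref{lem:sample}(c) and \eqref{eq:approx},
$A$ is $h_j$-orthogonal and so attains the bound. By
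Lemma~\ref{lem:unique}, the pair that Theorem~\ref{thm:finite} assigns to
$h_j$ is \eqref{eq:pair}.

\smallskip
\noindent\textit{Differences of a tiling set.}
Let $z$ be a nonzero difference of $T$, and suppose that
$v_p(z)\in I\cup\{\infty\}$ and $v_q(z)\in J\cup\{\infty\}$. Choose the
boxes with $z\in K\setminus L$. For large $j$, \eqref{eq:nuj} gives
$h_j(z+L)>0$. But $z+L$ is a unit multiple of a nonzero element of the
digit set for \eqref{eq:pair}, and that digit set contains $0$. This
contradicts Theorem~\ref{thm:finite}(ii). Thus every nonzero difference
of $T$ satisfies
\begin{equation}\label{eq:dual}
v_p(z)\in\Z\setminus I\quad\text{or}\quad v_q(z)\in\Z\setminus J.
\end{equation}

\smallskip
\noindent\textit{Differences of a spectrum.}
Let $y$ be a nonzero difference of $\Lambda$. Choose the boxes with
$y\in L^\perp\setminus K^\perp$. By \eqref{eq:nuj}, the nontrivial
character $\chi(y\,\cdot)$ of $K/L$ has a positive coefficient in $h_j$
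for large $j$. The exponents of $p$ and $q$ in its order are
$\max(0,-v_p(y)-e)$ and $\max(0,-v_q(y)-f)$. After the shift of levels,
Theorem~\ref{thm:finite}(iii) gives $-1-v_p(y)\in I$ or
$-1-v_q(y)\in J$. This is \eqref{eq:dual} for $y$, with $(I^*,J^*)$ in
place of $(I,J)$.

\smallskip
If $z$ satisfies \eqref{eq:dual}, then it is not a difference of
$Q_{I,J}$. Also $\widehat{\one_{Q_{I^*,J^*}}}(z)=0$. Indeed, for some
$\ell$ the digit of $Q_{I^*,J^*}$ in position $-1-v_\ell(z)$ is free, and
summing over it gives a complete sum of $\ell$th roots of unity. By
Lemma~\ref{lem:zeros}(a), $T$ has exact density $1/|\Omega|$ and
$\Lambda$ has exact density $|\Omega|$. Lemma~\ref{lem:complete} and
\eqref{eq:volume} now prove~(ii). The same argument with the two pairs
exchanged proves~(iii).
\end{proof}

\section*{Declaration on the use of generative AI}

This paper, including its proofs, was produced by Claude, an AI model.

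\end{document}
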